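\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\car}{{\mathbf 1}}
\newcommand{\Sine}{\operatorname{Sine}_\beta}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Wasserstein distance and entropy on configuration space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the point processes which are at finite Wasserstein distance, for the quadratic cost on configuration space, from the Poisson process on $\R^d$ or from the $\Sine$ process, for any $\beta>0$. The squared distance lies between one and four times the time integral of the relative entropy along the equilibrium dynamics: independent Brownian motions in the first case, the infinite Dyson Brownian motion in the second. As an example, we determine exactly which local modifications of a Poisson process have finite cost.
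\end{abstract}
\maketitle

\section{Introduction}

On $\R^n$, second moments are enough to make the quadratic transportation cost finite. On the Wiener space, the cost is infinite for almost every pair of paths, but Feyel and \"Ust\"unel \cite{FU04} showed that a measure of finite entropy is still at finite distance from the Wiener measure. Decreusefond \cite{Dec08} carried the Monge--Kantorovitch problem over to configuration space, where the cost is the smallest sum of squared displacements which turns one configuration into the other. He gave a necessary and sufficient condition for two finite point processes to be at finite distance. For infinite point processes, he left open the problem of finding even a sufficient condition.

This distance $W$ has since become the basis of the geometry of infinite particle systems. Independent Brownian particles are the gradient flow of the entropy for $W$ \cite{EH15}, and so is the infinite Dyson Brownian motion for $\beta=2$ \cite{Suz25b}. These results apply to measures already known to be at finite distance. As far as we know, the transportation inequalities available for point processes concern other costs, finitely many points, or the cost per unit volume \cite{DJS10,MSWW11,GHP21,DHS23,EHJM23}. The criterion of the Wiener space is false here: we shall see that finite entropy does not imply finite distance in any dimension.

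We solve the finiteness problem when the reference measure $\mu$ is the Poisson process on $\R^d$ or the $\Sine$ process. Let $\nu_t$ be the law at time $t$ of the dynamics reversible for $\mu$, started from $\nu$, and let $H$ be the relative entropy. We prove in Theorems \ref{thm:main} and \ref{thm:singular} that
\begin{equation}\label{eq:main}
 \int_0^\infty H(\nu_t\,|\,\mu)\dd t\ \le\ W(\nu,\mu)^2\ \le\ 4\int_0^\infty H(\nu_t\,|\,\mu)\dd t .
\end{equation}
No regularity is required of $\nu$, and the constants depend neither on $d$ nor on $\beta$. The criterion can be checked in practice. If the points of a Poisson process in a set of volume $v$ are replaced by $K$ other points, the cost is finite exactly when $\E K^{1+2/d}<\infty$ for $d\ge3$. For $d=2$ the conditions are $\E K=v$ and $\E[K^2\log K]<\infty$. For $d=1$ they are $\E K=\operatorname{Var}K=v$ and $\E[K^4/\log(2+K)]<\infty$. The thresholds in the dimension are those found by Sethuraman and Xu \cite{SX96} for the $H^{-1}$ norm in lattice gases.

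The lower bound in \eqref{eq:main} is an integrated evolution variational inequality. It follows from \cite{EH15} for the Poisson process and from \cite{Suz25b} for $\beta=2$; we give a short proof for all cases. The main point is the upper bound. The argument of Otto and Villani \cite{OV00} bounds $W$ by the length of the curve $(\nu_t)$, and so adds the displacements made at the different time scales. To match the lower bound, one has to add their squares. We use the time reversal coupling of F\"ollmer \cite{Fol85}, which is a known route to Talagrand's Gaussian inequality \cite{Leh13,Mik21}. For free particles its drift is a martingale, and this gives the required orthogonality. For the Dyson dynamics the drift is not a martingale. What replaces this property is Lemma \ref{lem:order}: the map $x\mapsto x+t\nabla\log P_tf(x)$ preserves the order of the particles. For the logarithmic interaction, this gives a sign to every error term.

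Section \ref{sec:prelim} introduces the two models. Section \ref{sec:W} contains general properties of $W$ and the lower bound. In Section \ref{sec:finite}, we prove the upper bound for finitely many particles on a torus. Section \ref{sec:infinite} takes the infinite volume limit and treats the example.

\section{Preliminaries}\label{sec:prelim}

Let $\Gamma$ be the space of locally finite counting measures on $\R^d$, multiple points being allowed, with the vague topology. A matching of $\eta$ and $\omega$ is a pair of enumerations $\eta=\sum_j\varepsilon_{x_j}$, $\omega=\sum_j\varepsilon_{y_j}$, and the pairs $(x_j,y_j)$ are its edges. With infima over all matchings, set
\[
 \rho(\eta,\omega)^2=\inf\sum_j|x_j-y_j|^2,\qquad \rho_\infty(\eta,\omega)=\inf\sup_j|x_j-y_j| .
\]
For probability measures $\nu,\mu$ on $\Gamma$, let $W(\nu,\mu)^2$ be the infimum of $\E\rho(\eta,\omega)^2$ over their couplings. This is twice the cost used in \cite{Dec08}. The extended distance $\rho$ is lower semicontinuous, and optimal matchings exist and can be chosen measurably \cite{RS99,EH15}. Hence $W$ is an extended distance, it is lower semicontinuous for weak convergence, and it is attained by a random matching.

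Let $I_r=[-r,r]^d$. A function on $\Gamma$ is local if it depends only on the points in some $I_r$. We denote by $\cA$ the bounded local functions which are Lipschitz for $\rho$, and by $\cA_0\subset\cA$ those which are Lipschitz for $\rho_\infty$. The algebra $\cA_0$ contains the distance from a fixed site to its $k$-th nearest point, truncated at $1$. It therefore generates the Borel $\sigma$-algebra and is dense in $L^p$, $p<\infty$, for every finite measure. In particular,
\begin{equation}\label{eq:dual}
 H(\nu\,|\,\mu)=\sup_{F\in\cA_0}\bigl\{\nu(F)-\log\mu(e^F)\bigr\}.
\end{equation}
With $\Phi(x)=x\log x-x+1$, we also have $H(f\mu\,|\,\mu)=\mu(\Phi(f))$.

We use the following finite dimensional result, in which $W_2$ is the euclidean Wasserstein distance.

\begin{theorem}[See \cite{ASZ09}]\label{thm:ASZ}
Let $m$ be a log-concave probability measure on $\R^n$. The closure of the form $\frac12\int|\nabla F|^2\dd m$ defines a reversible diffusion, which can be started from every point of the support of $m$. Its laws $\sigma_t$ depend continuously on $t\geq0$, the flow is a contraction for $W_2$, and
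\begin{equation}\label{eq:evi}
 \int_0^\infty H(\sigma_t\,|\,m)\dd t\le W_2(\sigma_0,m)^2 .
\end{equation}
If log-concave measures $m_k$ converge weakly to $m$, the transition laws from a point common to all the supports converge weakly.
\end{theorem}

Inequality \eqref{eq:evi} is the integral of the evolution variational inequality, which reads $\frac{\mathrm d}{\mathrm dt}W_2(\sigma_t,m)^2\le-H(\sigma_t\,|\,m)$ in our time scale.

Throughout, $\mu$ is one of the two following measures. In both cases, $\cF_r$ is the $\sigma$-algebra generated by the configuration outside $I_r$ and by the number $n$ of points inside, and $m_{r,\omega}$ is the law under $\mu$ of these $n$ points given $\cF_r$.

\medskip\noindent\textbf{Case (P).} The measure $\mu$ is the Poisson process of unit intensity on $\R^d$, and $m_{r,\omega}$ is uniform on $I_r^n$. The semigroup $P_t$ moves the points by independent standard Brownian motions. For any $\nu$, we denote by $\nu_t$ the law at time $t$ of this system started from $\nu$, and we put $H(\nu_t\,|\,\mu)=\infty$ if it is not a.s.\ locally finite. Let $\mu^N$ be the law of the $N\Z^d$-periodic extension of the Poisson process on $[-N/2,N/2)^d$.

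\medskip\noindent\textbf{Case (S).} Here $d=1$ and $\beta>0$. Let $\mu^N$ be the law of the $N$-periodic configuration with $N$ points per period and density proportional to $\prod_{i<j}|\sin(\pi(x_i-x_j)/N)|^\beta$. These circular ensembles converge weakly to $\mu=\Sine$ \cite{KS09,VV09,VV20}. By \cite{NV21}, the number of points in an interval of length $s\le N$ has variance at most $C_\beta\log(2+s)$ under $\mu^N$. The same bound holds under $\mu$ by Fatou's lemma. So, for all these measures,
\begin{equation}\label{eq:theta}
 \E|\Theta(s)|\le C\sqrt{\log(2+s)},\qquad \Theta(s)=\omega((0,s])-\omega([-s,0)).
\end{equation}
Let $\Omega$ be the set of simple configurations such that $\omega(I_R)=O(R)$ and $\sum_{z\in\omega,\,1<|z|\le p}1/z$ converges as $p\to\infty$. The variance bound, the Borel--Cantelli lemma and a summation by parts give $\mu(\Omega)=1$. The DLR equations \cite{DHLM21} state that $m_{r,\omega}$ has, on $\{-r\le x_1\le\dots\le x_n\le r\}$, a density proportional to
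\begin{equation}\label{eq:dlr}
 \prod_{i<j}(x_j-x_i)^\beta\ \prod_{i}\ \lim_{p\to\infty}\prod_{z\in\omega,\ r<|z|\le p}\Bigl|1-\frac{x_i}z\Bigr|^\beta .
\end{equation}

\medskip
In both cases $m_{r,\omega}$ is log-concave. We denote by $P^r_t$ the semigroup which freezes the points outside $I_r$ and moves the others by the diffusion of Theorem \ref{thm:ASZ}. In case (S), the Dirichlet forms of these semigroups on $L^2(\mu)$ increase with $r$ to a Dirichlet form
\[
 \cE(F)=\frac12\int\sum_{x\in\omega}|\nabla_xF(\omega)|^2\dd\mu(\omega),
\]
whose domain contains $\cA$, and $P^r_t$ converges strongly to its semigroup $P_t$ \cite{Suz25a}. This is the infinite Dyson Brownian motion. For $\nu=f\mu$, we put $\nu_t=(P_tf)\mu$. By symmetry, this formula also holds in case (P). The function $t\mapsto H(\nu_t\,|\,\mu)$ is nonincreasing.

\section{Wasserstein distance}\label{sec:W}

For laws of periodic configurations, let $W_N^2$ be the smallest expected cost per period of a periodic matching.

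\begin{lemma}\label{lem:lsc}
If laws $\nu^N,\sigma^N$ of $N\Z^d$-periodic configurations converge weakly to $\nu,\sigma$, then $W(\nu,\sigma)\le\liminf_N W_N(\nu^N,\sigma^N)$.
\end{lemma}
\begin{proof}
We may assume that $W_N(\nu^N,\sigma^N)$ is bounded. In an almost optimal periodic matching, keep only the edges whose first end is in $[-N/2,N/2)^d$. With probability $1-O(N^{-2})$, all edges are shorter than $N/4$, and then neither configuration is changed in $I_{N/4}$. The new laws thus converge to $\nu$ and $\sigma$, and $W$ is lower semicontinuous.
\end{proof}

We next compare the frozen dynamics of case (S) for two exterior configurations. The maximum principle which we use is familiar for finite Dyson flows, see \cite{BEYY16}. Given a matching $(x_j,y_j)$ of finite cost, say that $r$ is \emph{crossed} if it lies in the closed interval with ends $|x_j|$ and $|y_j|$ for some $j$. Put $\delta_r=\sup\{|x_j-y_j|:|y_j|>r\}$, which tends to $0$ as $r\to\infty$.

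\begin{lemma}\label{lem:compare}
In case (S), consider a matching of finite cost between $\eta,\omega\in\Omega$. The crossed radii in $[R,2R]$ have Lebesgue measure $O(\sqrt R)$. Let $r$ be large and not crossed. Then the diffusions $X,Y$ associated with $m_{r,\eta}$ and $m_{r,\omega}$, started from any $x$ and $y$, can be coupled at each time $t$ so that
\[
 \|X_t-Y_t\|_\infty\le\max(\|x-y\|_\infty,\delta_r).
\]
\end{lemma}
\begin{proof}
Only $O(R)$ edges cross a radius in $[R,2R]$, so the first claim follows from the Cauchy--Schwarz inequality.

Let $p>r$ be another radius which is not crossed. The two configurations have the same number of points in $I_r$. Their points with $r<|z|\le p$ are matched together, on the same side of the origin, with differences $e_z$ bounded by $\delta_r$. Let $\psi_k$ be equal to $-\log$ on $[1/k,\infty)$ and to its tangent at $1/k$ elsewhere. For each configuration, consider on $\R^n$ the convex potential
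\[
 V(x)=\beta\sum_{i<j}\psi_k(x_j-x_i)+\beta\sum_i\sum_{r<|z|\le p}\psi_k\bigl(\operatorname{sgn}(z)(z-x_i)\bigr)+k\sum_i(|x_i|-r)_+^2 .
\]
Solve the two equations $\mathrm dX=\mathrm dB-\frac12\nabla V(X)\dd t$ with the same Brownian motion. By convexity of each term, the difference $D$ of the solutions satisfies
\[
 \dot D_i=\sum_{j\ne i}a_{ij}(D_j-D_i)+\sum_za_{iz}(e_z-D_i)-a_iD_i
\]
with bounded nonnegative coefficients. Hence $\max(\|D\|_\infty,\delta_r)$ is nonincreasing. Let $k\to\infty$, then $p\to\infty$. The normalized measures $e^{-V}$ converge to $m_{r,\eta}$ and $m_{r,\omega}$, and the last assertion of Theorem \ref{thm:ASZ} concludes the proof.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\nu$ be arbitrary in case (P), and $\nu\ll\mu$ in case (S). Then $\int_0^\infty H(\nu_t\,|\,\mu)\dd t\le W(\nu,\mu)^2$.
\end{theorem}
\begin{proof}
Assume that the distance is finite, and take an optimal random matching of $\eta\sim\nu$ and $\omega\sim\mu$. Define $\eta^r$ from $\omega$ by replacing each point in $I_r$ by the projection on $I_r$ of its partner. Let $\nu^r_t$ be the law at time $t$ of the frozen dynamics started from $\eta^r$.

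Condition on the $\sigma$-algebra $\cF_r$ of $\omega$. The interior of $\omega$ then has law $m_{r,\omega}$, and it is matched to the interior of $\eta^r$ at a cost at most $\rho(\eta,\omega)^2$. We label the points at random in case (P), and in increasing order in case (S), which can only lower the cost. Applying \eqref{eq:evi} and averaging, we get
\begin{equation}\label{eq:frozen}
 \int_0^\infty H(\nu_t^r\,|\,\mu)\dd t\le W(\nu,\mu)^2 .
\end{equation}
We claim that for $F\in\cA_0$ and $t>0$,
\begin{equation}\label{eq:avg}
 \frac1R\int_R^{2R}\nu^r_t(F)\dd r\longrightarrow\nu_t(F)\qquad(R\to\infty).
\end{equation}

In case (P), fix $\eta$ and $\omega$. Their numbers of points in $I_r$ grow polynomially, and $\eta^r=\eta$ on $I_{r/2}$ for large $r$. Give the same Brownian motions to the common points. With probability tending to $1$, no point of $\eta$ or $\eta^r$ starting outside $I_{r/2}$ is in $I_{r/4}$ at time $t$, and no point starting in $I_{r/2}$ has reached the boundary of $I_r$. The two systems then agree in $I_{r/4}$, and \eqref{eq:avg} follows.

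In case (S), let $L$ be the Lipschitz constant of $F$ for $\rho_\infty$. If $r$ is not crossed, $\eta^r$ has the interior of $\eta$ and the exterior of $\omega$. Lemma \ref{lem:compare} gives $|P^r_tF(\eta^r)-P^r_tF(\eta)|\le L\delta_r$ for such $r$, when they are large. The proportion of crossed radii tends to $0$, and $\nu(P^r_tF)\to\nu(P_tF)$ since $\nu\ll\mu$. This proves \eqref{eq:avg}.

By \eqref{eq:dual} and \eqref{eq:avg}, $H(\nu_t\,|\,\mu)\le\liminf_R\frac1R\int_R^{2R}H(\nu_t^r\,|\,\mu)\dd r$. We conclude by Fatou's lemma and \eqref{eq:frozen}.
\end{proof}

\section{Finite point processes}\label{sec:finite}

In this section the period $N$ is fixed. In case (P), we first condition $\mu^N$ on the number $n$ of points per period. The state is then a vector $x\in\R^{dn}$, and we put $b=0$. In case (S), the state is a vector with $x_1\le\dots\le x_N\le x_1+N$, extended to $\Z$ by $x_{i+N}=x_i+N$, and
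\[
 b_i(x)=\frac\beta2\sum_{j\in\Z\setminus\{i\}}\frac1{x_i-x_j}=\frac{\beta\pi}{2N}\sum_{1\le j\le N,\,j\ne i}\cot\frac{\pi(x_i-x_j)}N .
\]
Sums over $\Z$ are limits of symmetric partial sums. In both cases, $m$ is the law of the points modulo the period, and the dynamics is
\begin{equation}\label{eq:Y}
 \mathrm dY_s=\mathrm dB_s+b(Y_s)\dd s .
\end{equation}
In case (S), C\'epa and L\'epingle \cite{CL01} proved that \eqref{eq:Y} has a unique strong solution in the closed state space, for every $\beta>0$ and every starting point. There is no boundary term, and the inverses of the gaps are locally integrable in time. In particular, collisions occupy a negligible set of times.

The generator $\cL=\frac12\Delta+b\cdot\nabla$ is symmetric in $L^2(m)$. It preserves the finite dimensional space of symmetric trigonometric polynomials of degree at most $k$ in each variable. So the semigroup $P^N_t$ acts on these polynomials as $e^{t\cL}$, and they are a core for its Dirichlet form $\cE^N(F)=\frac12\int|\nabla F|^2\dd m$. The domain of this form contains the symmetric Lipschitz functions.

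Fix $T>0$ and a strictly positive symmetric trigonometric polynomial $f$ with $m(f)=1$. Then $f_t=P^N_tf$ and $u_t=\nabla\log f_t$ are smooth and periodic in the whole space. Start \eqref{eq:Y} from the law $f_Tm$, and change the probability by the positive martingale $f_{T-s}(Y_s)/f_T(Y_0)$. By Girsanov's theorem, we obtain a process $X$ and a Brownian motion, again denoted by $B$, with
\[
 \mathrm dX_s=\mathrm dB_s+\bigl(b(X_s)+U_s\bigr)\dd s,\qquad U_s=u_{T-s}(X_s),\qquad 0\le s\le T .
\]
The law of $X_s$ is $f_{T-s}m$. From now on, $Y$ is the solution of \eqref{eq:Y} driven by this Brownian motion, with $Y_0=X_0$. Thus $X_T$ has law $fm$ and $Y_T$ has law $f_{2T}m$.

Let $A(x)$ be the Jacobian matrix of $b$, which is symmetric. It vanishes in case (P). In case (S), with vectors $v$ extended periodically,
\[
 (A(x)v)_i=\sum_{j\ne i}c_{ij}(v_j-v_i),\qquad c_{ij}=\frac{\beta}{2(x_i-x_j)^2}.
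\]
The same formula makes sense when $v_{i+N}=v_i+N$, and it gives $A(x)x=-b(x)$. Differentiating $\partial_t\log f_t=\cL\log f_t+\frac12|u_t|^2$, we get $\partial_tu=\cL u+(u\cdot\nabla)u+Au$ away from collisions. By It\^o's formula,
\begin{equation}\label{eq:U}
 \mathrm dU_s=-A(X_s)U_s\dd s+\nabla u_{T-s}(X_s)\dd B_s .
\end{equation}
The drift is integrable, because $|U_i-U_j|\le C|X_i-X_j|$ by the symmetry of $f_t$.

\begin{lemma}\label{lem:order}
In case (S), the sequence $Z_s=X_s+(T-s)U_s$ is a.s.\ nondecreasing in its index, for all $s\in[0,T]$.
\end{lemma}
\begin{proof}
By \eqref{eq:U} and the identity $A(x)x=-b(x)$, we have $\mathrm dZ=-A(X)Z\dd s+\mathrm dM$, where $M$ is a stochastic integral with bounded integrand. Let $z_i=Z_{i+1}-Z_i$. This sequence is bounded and periodic. Writing each $Z_j-Z_i$ as a sum of gaps, we find
\[
 (AZ)_{i+1}-(AZ)_i=\sum_{k\in\Z}Q_{ik}z_k,
\]
where
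\[
 Q_{ik}=\sum_{j>k}(c_{i+1,j}-c_{ij})\quad(k>i),\qquad
 Q_{ik}=\sum_{j\le k}(c_{ij}-c_{i+1,j})\quad(k<i),
\]
and $Q_{ii}=-\sum_{j\le i}c_{i+1,j}-\sum_{j>i}c_{ij}$. To justify this, truncate both series to the same window $|j|\le J$ and use $c_{i+1,j}-c_{ij}=O(|j|^{-3})$.

Since $X$ is ordered, $Q_{ik}\ge0$ for $k\ne i$. The columns telescope:
\[
 \sum_{i<k}Q_{ik}=\sum_{j>k}c_{kj},\qquad \sum_{i>k}Q_{ik}=\sum_{j\le k}c_{k+1,j},
\]
so that $\sum_iQ_{ik}=0$. Write $z^-=\max(-z,0)$. The sign of the off-diagonal entries gives $\car_{\{z_i\le0\}}(Qz)_i\ge-(Qz^-)_i$. As $Q_{i+N,k+N}=Q_{ik}$, summation over a period yields
\[
 \sum_{i=1}^N\car_{\{z_i\le0\}}(Qz)_i\ge-\sum_{k=1}^Nz_k^-\sum_{i\in\Z}Q_{ik}=0 .
\]
By Tanaka's formula, $\sum_{i=1}^Nz_i^-$ is a submartingale. It is nonnegative, and it vanishes at $s=T$ because $Z_T=X_T$. Hence it vanishes identically.
\end{proof}

\begin{theorem}\label{thm:finite}
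In both cases, for every bounded probability density $f$ with respect to $\mu^N$ and every $T>0$,
\[
 W_N\bigl(f\mu^N,(P^N_{2T}f)\mu^N\bigr)^2\le4\int_0^T\mu^N\bigl(\Phi(P^N_tf)-\Phi(P^N_Tf)\bigr)\dd t .
\]
\end{theorem}
\begin{proof}
In case (P), the right side is additive over the values of $n$ and is positively homogeneous in $f$, so we may condition on $n$. By Fej\'er approximation, we may also assume that $f$ is a strictly positive symmetric trigonometric polynomial. We use the coupling constructed above.

Put $t=T-s$, $D=X-Y$ and $\delta b=b(X)-b(Y)$. Then $\dot D=U+\delta b$. In case (S), for $i<j$, write $a=X_j-X_i$ and $a'=Y_j-Y_i$. For periodic $v$, we have
\begin{equation}\label{eq:pairs}
\begin{split}
 v\cdot\delta b&=\frac\beta2\sum_{i=1}^N\sum_{j>i}(v_j-v_i)\frac{a'-a}{aa'},\\
 -D\cdot A(X)v&=\frac\beta2\sum_{i=1}^N\sum_{j>i}(v_j-v_i)\frac{a-a'}{a^2},
\end{split}
\end{equation}
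and these series converge absolutely. In particular $D\cdot\delta b\le0$, so that $D$ is bounded by $T\sup|u|$. Consider
\[
 G_s=|D_s|^2+2t\,U_s\cdot D_s ,
\]
which satisfies $G_0=0$ and $G_T=|X_T-Y_T|^2$. By \eqref{eq:U}, up to a martingale,
\[
 \mathrm dG=2t|U|^2\dd s+2\mathcal R\dd s,\qquad \mathcal R=(D+tU)\cdot\delta b-t\,D\cdot A(X)U .
\]
In case (P), $\mathcal R=0$. In case (S), put $\zeta=Z_j-Z_i$. The increment of $D+tU=Z-Y$ between $i$ and $j$ is $\zeta-a'$, and that of $tU$ is $\zeta-a$. By \eqref{eq:pairs}, the pair $(i,j)$ contributes to $2\mathcal R/\beta$ the quantity
\[
 (\zeta-a')\frac{a'-a}{aa'}+(\zeta-a)\frac{a-a'}{a^2}=-\frac{\zeta\,(a-a')^2}{a^2a'} .
\]
It is nonpositive by Lemma \ref{lem:order}. Therefore, in both cases,
\[
 \E|X_T-Y_T|^2\le2\int_0^Tt\,m\bigl(f_t|u_t|^2\bigr)\dd t .
\]
Finally, $h(t)=m(\Phi(f_t))$ satisfies $h'(t)=-\frac12m(f_t|u_t|^2)$. So the right side equals $-4\int_0^Tth'(t)\dd t=4\int_0^T(h(t)-h(T))\dd t$.
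\end{proof}

\section{Locally finite point processes}\label{sec:infinite}

In case (S), the semigroup $P_t$ was defined by freezing the far particles, whereas Theorem \ref{thm:finite} concerns periodic systems. We must show that both approximations have the same limit. The first step is a uniqueness property of the form $\cE$. For $\beta=1,2,4$, see \cite{KOT21}. The approximation of Lipschitz functions in the proof comes from \cite{RS99,DS21}.

\begin{lemma}\label{lem:core}
In case (S), $\cA$ is a core for $\cE$.
\end{lemma}
\begin{proof}
The operator $P_t$ is bounded from $L^2(\mu)$ to the domain of $\cE$, and it tends strongly to the identity on this domain as $t\to0$. Since $\cA_0$ is dense in $L^2(\mu)$, it is enough to show that $P_tF$ is in the closure of $\cA$ for $F\in\cA_0$.

Let $L$ be the Lipschitz constant of $F$ for $\rho_\infty$. The averages $\frac1R\int_R^{2R}P^r_tF\dd r$ converge to $P_tF$ in $L^2(\mu)$. Along a sequence of values of $R$, they converge everywhere on a Borel set $\Omega'\subset\Omega$ of full measure, to a version $G$ of $P_tF$. Lemma \ref{lem:compare} gives
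\[
 |G(\eta)-G(\omega)|\le L\rho(\eta,\omega)\qquad(\eta,\omega\in\Omega').
\]
By Lusin's theorem, there is a compact set $C\subset\Omega'$, of measure arbitrarily close to $1$, on which $G$ is continuous. Let $\rho_k(\eta,\omega)$ be the infimum of $\rho(\eta',\omega')$, where $\eta',\omega'$ are obtained from the restrictions of $\eta,\omega$ to $(-k,k)$ by adding finitely many points at $\pm k$. This is a finite pseudo-distance, and $\rho_k\le\rho$. Hence
\[
 G_k=\min\Bigl(\|F\|_\infty,\ \inf_{\omega\in C}\bigl[G(\omega)+L\rho_k(\cdot,\omega)\bigr]\Bigr)
\]
belongs to $\cA$, and $\cE(G_k)\le L^2/2$.

For $\eta\in C$, we have $G_k(\eta)\le G(\eta)$. Conversely, almost minimizers $\omega_k$ converge along subsequences to some $\omega\in C$, and the lower semicontinuity of $\rho$ gives $\liminf\rho_k(\eta,\omega_k)\ge\rho(\eta,\omega)$. Since $G(\omega)+L\rho(\eta,\omega)\ge G(\eta)$, it follows that $G_k\to G$ on $C$. Thus $G$ is a limit in $L^2(\mu)$ of elements of $\cA$ with bounded energy. It is then a weak limit for the form norm, and belongs to the closure of the subspace $\cA$.
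\end{proof}

\begin{lemma}\label{lem:conv}
In both cases, for bounded local Borel functions $F,G$ and $t\ge0$, we have $\mu^N(F\,P^N_tG)\to\mu(F\,P_tG)$.
\end{lemma}
\begin{proof}
In case (P), give the two systems the same particles in $[-N/2,N/2)^d$, with the same Brownian motions. The expected number of other particles which are in a fixed cube at time $t$ tends to $0$, whence the result.

In case (S), realize $\omega^N\sim\mu^N$ and $\omega\sim\mu$ so that $\omega^N\to\omega$ a.s. Fix $r$, and let $m^N_r$ be the law of the points of $\omega^N$ in $I_r$ given the other points of the period. With probability tending to $1$, the two configurations have the same number of points in $I_r$. We claim that
\begin{equation}\label{eq:ratio}
 \bigl\|\mathrm dm^N_r/\mathrm dm_{r,\omega}-1\bigr\|_\infty\longrightarrow0\quad\text{in probability.}
\end{equation}
For fixed $p$, the factors of the density which involve only points of $I_p$ converge, with ratios tending uniformly to $1$, to those of \eqref{eq:dlr}. For $|x|\le r$ and $2r\le|z|\le N/2$,
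\[
 \log\Bigl|\frac{\sin(\pi(z-x)/N)}{\sin(\pi z/N)}\Bigr|=-x\,g(z)+O(r^2/z^2),\qquad g(z)=\frac\pi N\cot\frac{\pi z}N .
\]
The function $g$ is odd, with $|g(z)|\le1/|z|$ and $|g'(z)|\le C/z^2$. Summing by parts and using \eqref{eq:theta}, we see that the points with $p<|z|\le N/2$ contribute a term whose supremum over $x$ has expectation $O(\sqrt{\log p}/p)$, uniformly in $N$. The same holds for $\omega$, with $g(z)=1/z$. This proves \eqref{eq:ratio}, and hence the lemma for $t=0$.

For $\lambda>0$, consider the resolvent
\[
 q^N(\lambda)=\int_0^\infty e^{-\lambda t}\mu^N(F\,P^N_tF)\dd t=\sup_G\bigl\{\mu^N(2FG-\lambda G^2)-\cE^N(G)\bigr\},
\]
and define $q(\lambda)$ and $q_r(\lambda)$ in the same way from $P_t$ and $P^r_t$. For $G\in\cA$, the function $\sum_x|\nabla_xG|^2$ is bounded and local. So the case $t=0$ and Lemma \ref{lem:core} give $\liminf q^N(\lambda)\ge q(\lambda)$.

In the other direction, let $F$ depend only on $I_r$. We drop from $\cE^N$ the derivatives outside $I_r$, and we condition on the exterior:
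\[
 q^N(\lambda)\le\E\Bigl[\frac1\lambda\int F^2\dd m^N_r-\inf_G\int\Bigl(\lambda\bigl(G-F/\lambda\bigr)^2+\tfrac12|\nabla G|^2\Bigr)\dd m^N_r\Bigr].
\]
Both terms in the bracket lie in $[0,\|F\|_\infty^2/\lambda]$. By \eqref{eq:ratio}, the right side tends to $q_r(\lambda)$, which tends to $q(\lambda)$ as $r\to\infty$.

Thus $q^N(\lambda)\to q(\lambda)$ for all $\lambda>0$. As $\mu^N(F^2)\to\mu(F^2)$, the spectral measures of $F$ converge weakly. This is the lemma for $F=G$, and the general case follows by polarization.
\end{proof}

We come to the main result.

\begin{theorem}\label{thm:main}
Let $\mu$ be the Poisson process on $\R^d$ and $\nu$ any probability measure on $\Gamma$, or let $\mu=\Sine$ with $\beta>0$ and $\nu\ll\mu$. Then, in $[0,\infty]$,
\[
 \int_0^\infty H(\nu_t\,|\,\mu)\dd t\le W(\nu,\mu)^2\le4\int_0^\infty H(\nu_t\,|\,\mu)\dd t .
\]
If $H(\nu\,|\,\mu)<\infty$, we also have, for every $T>0$,
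\begin{equation}\label{eq:T}
 W(\nu,\nu_{2T})^2\le4\int_0^TH(\nu_t\,|\,\mu)\dd t .
\end{equation}
\end{theorem}
\begin{proof}
We first prove \eqref{eq:T} for $\nu=f\mu$ with $f$ bounded and local. For any bounded local $g$, expanding the square and using Lemma \ref{lem:conv} gives
\[
 \|P^N_tf-g\|_{L^2(\mu^N)}\longrightarrow\|P_tf-g\|_{L^2(\mu)} .
\]
We can choose $g$, with $0\le g\le\|f\|_\infty$, to make the limit arbitrarily small. Since $\Phi$ is uniformly continuous on bounded sets, $\mu^N(\Phi(P^N_tf))\to\mu(\Phi(P_tf))$, boundedly in $t$. Lemma \ref{lem:conv} also gives $\mu^N(f)\to1$ and the weak convergence of $(P^N_tf)\mu^N$ to $\nu_t$. Now apply Theorem \ref{thm:finite} to $f/\mu^N(f)$, and use Lemma \ref{lem:lsc}.

Next, let $\nu=f\mu$ have finite entropy. By truncation, conditioning on a large cube and normalization, there are bounded local densities $f_k$ with $f_k\to f$ and $\Phi(f_k)\to\Phi(f)$ in $L^1(\mu)$. By Jensen's inequality, $0\le\Phi(P_tf_k)\le P_t\Phi(f_k)$, so the left side is uniformly integrable. Hence $\mu(\Phi(P_tf_k))\to H(\nu_t\,|\,\mu)$, boundedly in $t$, and \eqref{eq:T} follows by lower semicontinuity.

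Finally, assume that $J=\int_0^\infty H(\nu_t\,|\,\mu)\dd t$ is finite. Then $H(\nu_t\,|\,\mu)$ is finite for all $t>0$ and decreases to $0$. Thus $\nu_t\to\mu$ by Pinsker's inequality. Applying \eqref{eq:T} to $\nu_s$ and letting $T\to\infty$, we get $W(\nu_s,\mu)^2\le4J$. It remains to see that $\nu_s\to\nu$ weakly as $s\to0$. In case (S), $P_sf\to f$ in $L^1(\mu)$. In case (P), local finiteness at all times implies that $\sum_{x\in\eta}e^{-|x|^2/t}<\infty$ for all $t$, $\nu$-a.s., by the Borel--Cantelli lemma. So the expected number of far particles in a fixed cube at time $s$ tends to $0$, given $\eta$, and the convergence follows. This proves the upper bound. The lower bound is Theorem \ref{thm:lower}.
\end{proof}

In case (S), the semigroup acts only on densities. The criterion nevertheless extends to singular measures.

\begin{theorem}\label{thm:singular}
Let $\mu=\Sine$ and let $\nu$ be any probability measure on $\Gamma$. Then $W(\nu,\mu)<\infty$ if and only if there are probability measures $\nu_t=f_t\mu$, $t>0$, such that $f_{s+t}=P_tf_s$, $\nu_t\to\nu$ weakly as $t\to0$, and $\int_0^\infty H(\nu_t\,|\,\mu)\dd t<\infty$. Every such family satisfies \eqref{eq:main}.
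\end{theorem}
\begin{proof}
Let such a family be given. By \eqref{eq:T} and lower semicontinuity, $W(\nu,\nu_s)^2\le4\int_0^{s/2}H(\nu_t\,|\,\mu)\dd t\to0$. We get \eqref{eq:main} by applying Theorem \ref{thm:main} to $\nu_s$ and letting $s\to0$.

Conversely, assume $W(\nu,\mu)<\infty$, and take $\eta^r$ and $\nu^r_t$ as in the proof of Theorem \ref{thm:lower}. Inequality \eqref{eq:frozen} did not use absolute continuity. It implies $H(\nu^r_t\,|\,\mu)\le W(\nu,\mu)^2/t$. Along a sequence $r\to\infty$, the densities therefore converge weakly in $L^1(\mu)$ at all times $1/k$. Since they are uniformly integrable and $P^r_t\to P_t$ strongly, they converge at all times $t>0$, to densities with $f_{s+t}=P_tf_s$. By Fatou's lemma, $\nu_t=f_t\mu$ has integrable entropy.

To identify the initial value, fix $\epsilon>0$. Choose $r_0$ so that the edges not contained in $I_{r_0}$ contribute at most $\epsilon^2$ to $W(\nu,\mu)^2$. In each of $\eta$ and $\eta^r$, $r\ge r_0$, the point associated with an edge lies on that edge, and its position does not depend on $r$ if the edge is contained in $I_{r_0}$. So $\eta^{r_0}$ is matched to each of these configurations with expected cost at most $\epsilon^2$. In the case of $\eta^r$, only points of $I_r$ are moved.

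Let $\sigma=\nu^{r_0}_s$, with $s$ so small that the frozen dynamics moves the points at an expected cost at most $\epsilon^2$. Then $\sigma$ has finite entropy and $W(\sigma,\nu)\le2\epsilon$. The contraction property of Theorem \ref{thm:ASZ}, applied conditionally on $\cF_r$, gives $W(\nu^r_t,\sigma P^r_t)\le2\epsilon$. In the limit, $W(\nu_t,\sigma_t)\le2\epsilon$. As $W(\sigma_t,\sigma)\to0$ by \eqref{eq:T}, we obtain $\limsup_{t\to0}W(\nu_t,\nu)\le4\epsilon$. Thus $\nu_t\to\nu$ for $W$, and hence weakly.
\end{proof}

\begin{corollary}
Let $\mu$ be the Poisson process or $\Sine$.
\begin{enumerate}[(a)]
\item If $W(\nu,\mu)<\infty$, then $W(\nu_t,\mu)$ tends to $0$, and its square lies between one and four times $\int_t^\infty H(\nu_s\,|\,\mu)\dd s$.
\item If $f$ is a probability density bounded by $C$, then
\[
 \frac1{2C}\int_0^\infty\|P_tf-1\|_{L^2(\mu)}^2\dd t\le W(f\mu,\mu)^2\le4\int_0^\infty\|P_tf-1\|_{L^2(\mu)}^2\dd t .
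\]
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), apply Theorem \ref{thm:main} to $\nu_t$. For (b), use $(x-1)^2/(2C)\le\Phi(x)\le(x-1)^2$ on $[0,C]$.
\end{proof}

Assertion (b) says that a bounded density is at finite distance exactly when $f-1$ belongs to $H^{-1}$. It is the analogue of the finite dimensional comparison in \cite{Pey18}.

\subsection{Example: local modifications of a Poisson process}

Let $\Lambda\subset\R^d$ be a bounded Borel set of volume $v>0$. Let $\nu$ be the law of the sum of a Poisson process of unit intensity on $\Lambda^c$ and of an arbitrary independent finite point process on $\Lambda$, with $K$ points. This covers every density which depends only on $\Lambda$.

\begin{theorem}\label{thm:example}
The measure $\nu$ is at finite distance from the Poisson process if and only if
\begin{enumerate}[(a)]
\item $\E K^{1+2/d}<\infty$, when $d\ge3$;
\item $\E[K^2\log(2+K)]<\infty$ and $\E K=v$, when $d=2$;
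\item $\E[K^4/\log(2+K)]<\infty$ and $\E K=\operatorname{Var}K=v$, when $d=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Psi(n)$ be $n^{1+2/d}$, $n^2\log(2+n)$ or $n^4/\log(2+n)$, according to the case. For fixed $c,c'>0$ and large $n$,
\begin{equation}\label{eq:Psi}
 n^2\int_{cn}^{c'n^2/\log n}M^{2/d-2}\dd M\asymp\Psi(n).
\end{equation}
Let $a_k$ be the Taylor coefficients at $0$ of $g(z)=e^{-vz}\,\E(1+z)^K$, when they exist. Then $a_1=\E K-v$ and, if $a_1=0$, $a_2=(\operatorname{Var}K-v)/2$. The conditions of the theorem thus say that $\E\Psi(K)<\infty$ and $a_k=0$ for $1\le k\le2/d$. Below, $M$ is proportional to $t^{d/2}$ for large $t$, so that $\mathrm dt$ is proportional to $M^{2/d-1}\dd M$.

\emph{Necessity.} Let $S$ be the number of points in the ball of radius $\sqrt t$ centered at the origin, and let $M$ be the volume of this ball. For large $t$, each of the $K$ points is in the ball at time $t$ with probability at least some $p_0>0$. The other points contribute an independent Poisson variable with mean in $[M-v,M]$. Put
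\[
 F=\frac{(S-M)^2}{8M}\,\car\bigl\{5\sqrt{M\log M}\le S-M\le M\bigr\}.
\]
The bound $\mu(S-M\ge a)\le e^{-a^2/3M}$, for $0\le a\le M$, gives $\mu(e^F)\le1+M^{-4}$ for large $M$. Let $E_M$ be the event $\{(20/p_0)\sqrt{M\log M}\le K\le M/2\}$. On $E_M$, Chebyshev's inequality shows that $p_0K/4\le S-M\le M$ at time $t$ with conditional probability at least $1/2$. The entropy inequality yields
\[
 H(\nu_t\,|\,\mu)\ge cM^{-1}\E[K^2;E_M]-M^{-4}.
\]
By Theorem \ref{thm:main} and \eqref{eq:Psi}, a finite distance implies $\E\Psi(K)<\infty$.

In the rest of the proof $\E K<\infty$. We can therefore replace the $K$ points by independent uniform points of $\Lambda$, at finite cost. Let $q_t$ be the density at time $t$ of one of them. The points coming from $\Lambda^c$ form a Poisson process of intensity $1-vq_t$. If $p$ is the integral of $q_t$ over the ball, then
\[
 \nu_t\bigl((1+z)^S\bigr)-\mu\bigl((1+z)^S\bigr)=e^{Mz}\bigl(g(pz)-1\bigr).
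\]
Take $z=e^{i/\sqrt M}-1$, so that $|1+z|=1$ and $|e^{Mz}|\ge e^{-1/2}$. Suppose that $a_k$ is the first nonzero coefficient with $1\le k\le2/d$. Then the right side has modulus at least $cM^{-k/2}$ for large $M$. Pinsker's inequality gives $H(\nu_t\,|\,\mu)\ge cM^{-k}$, which is not integrable in $t$.

\emph{Sufficiency.} Put now $M=\max(v,t^{d/2})$, so that $Mq_t\le1$. Both $\nu_t$ and $\mu$ are the sum of a Poisson process of intensity $1-Mq_t$ and of a random number of independent points of density $q_t$. Comparing these numbers, we get
\[
 H(\nu_t\,|\,\mu)\le h(M):=H\bigl(K+\Poi(M-v)\,\big|\,\Poi(M)\bigr).
\]
We write $h_n(M)$ for this entropy when $K=n$.

Assume for a moment that $K$ is bounded. The generating function of $K+\Poi(M-v)$ at $1+z$ is $g(z)e^{Mz}$. The signed measures with generating functions $z^ke^{Mz}$ have as densities the Charlier polynomials, which are orthogonal for $\Poi(M)$, with squared norms $k!/M^k$. Hence the $\chi^2$ divergence is
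\begin{equation}\label{eq:chi}
 \chi^2=\sum_{k\ge1}\frac{k!\,a_k^2}{M^k},\qquad |a_k|\le\frac{\E(K+v)^k}{k!}.
\end{equation}
Since $H\le\log(1+\chi^2)$, we get $h_n(M)\le(n+v)^2/M$. Moreover, the density of $n+\Poi(M-v)$ at an integer $S$ is at most $e^v(S/M)^n$. By Jensen's inequality, $h_n(M)\le v+n\log(1+n/M)$. By convexity, this last bound shows that $h$ is bounded, so only large $M$ matter.

Define $\ell$ by $(\ell+v)^2=\frac14M\log M$, and let $K'$ be $K$ conditioned on $K\le\ell$. By convexity,
\[
 h(M)\le\chi^2(K')+\E[h_K(M);K>\ell].
\]
The inequality $n>\ell$ forces $M\le Cn^2/\log n$. We use the second bound on $h_n$ for $M\le n$ and the first one for $M>n$. By \eqref{eq:Psi}, the integral of the last term against $M^{2/d-1}\dd M$ is at most $C(1+\E\Psi(K))$.

Let $j=\lfloor2/d\rfloor+1$, and note that $\E K^j<\infty$. For $1\le k<j$, the coefficient $a_k$ is the expectation of a polynomial of degree $k$ in $K$, and it vanishes. So the coefficient of $K'$ is $O(\E[K^k;K>\ell])=O(\ell^{k-j})$, and its term in \eqref{eq:chi} is $O(M^{-j})$. For $k\ge j$, we have $\E(K'+v)^k\le C(\ell+v)^{k-j}$. These terms add up to at most $CM^{-j}e^{(\ell+v)^2/M}$. Thus $\chi^2(K')\le CM^{-j+1/4}$. This is integrable against $M^{2/d-1}\dd M$, because $j-\frac14>\frac2d$ in every dimension. Theorem \ref{thm:main} completes the proof.
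\end{proof}

For uniform points, $H(\nu\,|\,\mu)$ is finite as soon as $\E[K\log K]<\infty$. Finite entropy is therefore not sufficient in any dimension, and for $d\le2$ not even a bounded local density is. Adding one point to a Poisson process has a finite cost exactly when $d\ge3$. We do not know the optimal constants in \eqref{eq:main}, nor whether it extends to interacting systems in dimension two or more.

\end{document}
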